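\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{question}[proposition]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Sh}{\operatorname{Sh}}
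\newcommand{\Cyl}{\operatorname{Cyl}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\colim}{\operatorname{colim}}

\begin{document}

\title[Toric stacks and the Hauptvermutung]{Equivariant derived categories of toric stacks and the Hauptvermutung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the bounded derived category of torus-equivariant coherent sheaves on a smooth toric stack depends on the polyhedron of its simplicial complex.
We prove that it is preserved by every homeomorphism that is piecewise linear outside a finite set.
We also show that, in positive characteristic and over formally real fields, it can change under a homeomorphism that is piecewise linear outside a circle.
\end{abstract}

\maketitle

\section{Introduction}

Toric geometry attaches a triangulated category to every finite simplicial complex, and it is natural to ask how much topology this category remembers. Let $\Sigma$ be a simplicial complex on $[n]=\{1,\ldots,n\}$, with polyhedron $|\Sigma|$. Let $U_\Sigma\subseteq\mathbb A^n$ be the set of points whose vanishing coordinates form a face of $\Sigma$, and let $\mathbf T=\mathbb G_m^n$. Over a field $\kk$ we consider
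\[
D_\Sigma=\mathbf D^b(\operatorname{coh}[U_\Sigma/\mathbf T]).
\]
This is the equivariant derived category of any smooth toric variety or orbifold whose fan has simplicial complex $\Sigma$.

Borisov and Orlov constructed a strong full exceptional collection in $D_\Sigma$. They also proved that $D_\Sigma$ depends only on the piecewise linear (PL) homeomorphism type of $|\Sigma|$ \cite[Theorem 4.7]{BO}, and asked what happens for polyhedra that are homeomorphic but not PL-homeomorphic \cite[Question 4.9]{BO}. Our first result weakens the hypothesis of their theorem.

\smallskip\noindent
{\bf Theorem \ref{mainA}.} \emph{Suppose that there is a homeomorphism $|\Sigma_1|\to|\Sigma_2|$ which is PL outside a finite set. Then $D_{\Sigma_1}$ and $D_{\Sigma_2}$ are equivalent over every field.}

\smallskip
This applies to Milnor's counterexamples to the Hauptvermutung, so $D_\Sigma$ does not determine the PL type. One might now expect invariance under all homeomorphisms. Our main result is that this fails as soon as the exceptional set has dimension one.

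\smallskip\noindent
{\bf Theorem \ref{mainB}.} \emph{Let $\kk$ be a field of positive characteristic or a formally real field. There exist $8$-dimensional simplicial complexes $\Sigma_1$, $\Sigma_2$ and a homeomorphism $|\Sigma_1|\to|\Sigma_2|$, which is PL outside a circle, such that $D_{\Sigma_1}$ and $D_{\Sigma_2}$ are not equivalent as $\kk$-linear triangulated categories.}

\smallskip
Thus over $\Q$, $\R$, $\mathbb F_p$ and $\overline{\mathbb F}_p$, for example, the category is neither a topological invariant nor a complete PL invariant. We do not settle topological invariance over $\mathbb C$, see Section \ref{sec6}.

Theorem \ref{mainA} is proved in Section \ref{sec2} by a back-and-forth argument, which exploits the fact that $D_\Sigma$ is infinitely generated. The proof of Theorem \ref{mainB} has to deal with an arbitrary equivalence, which need not respect tensor products or supports. In Section \ref{sec3} we embed constructible sheaves on the cone over $|\Sigma|$ into endofunctors of the equivariant category. In Section \ref{sec4} we show that many of these endofunctors are intrinsic, and we use them to recover a finiteness obstruction of the kind introduced by Wall and Siebenmann \cite{Si}. Section \ref{sec5} gives homeomorphic polyhedra with different obstructions. In characteristic $p$ the obstruction becomes visible only after the equivalence is lifted to a Cohen ring.

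We know of no earlier progress on the question. Invariance under subdivisions goes back to Kawamata \cite{Ka} and has a logarithmic version \cite{SST}. Equivariant sheaves were related to constructible ones, in a different way, in \cite{FLTZ}. Lunts \cite{Lu} described the Serre functor for complete smooth toric varieties, and the use of the Serre functor for reconstruction is due to Bondal and Orlov \cite{BoO}. The topological phenomenon behind our examples is known from \cite{AH,SW}, and the projective module used in the formally real case was found by Lehner \cite{Le}.

\section{Homeomorphisms that are PL outside a finite set}\label{sec2}

Let $\cQ_\Sigma$ be the unbounded derived category of quasi-coherent sheaves on $[U_\Sigma/\mathbf T]$, regarded as a linear stable $\infty$-category. It is compactly generated by the line bundles $\cO(p)$, $p\in\Z^n$, and $D_\Sigma$ is its subcategory of compact objects. All functors are linear and derived, and \emph{continuous} means colimit preserving. We write $\chi_S$ for the characteristic function of $S\subseteq[n]$. For $\sigma\in\Sigma$ let
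\[
\cR_\sigma=\cO[z_i^{-1},\,i\notin\sigma]=\colim_m\cO(m\chi_{[n]\setminus\sigma})
\]
be the direct image of the structure sheaf of the affine chart $U_\sigma$. The sheaf $\cO$ has a finite \v Cech resolution by sums of the $\cR_\sigma$.

The monomial maps $\cO(p)\to\cO(q)$, $p\le q$, form a diagram indexed by the poset $\Z^n$, and graded modules over the polynomial ring are presheaves on this poset. The category $\cQ_\Sigma$ is the quotient of their derived category by the twists of the Koszul complexes of $\{z_i\}_{i\in I}$, $I\notin\Sigma$. This gives the following description.
\begin{equation}\label{univ}
\parbox{.85\textwidth}{Continuous functors out of $\cQ_\Sigma$ are the same as $\Z^n$-diagrams in which the cube $\{p-\chi_S\}_{S\subseteq I}$ has zero total cofiber for all $p$ and all $I\notin\Sigma$.}
\end{equation}
For instance, a simplicial map $\phi\colon\Sigma'\to\Sigma$ defines a map of stacks by $z_i=\prod_{\phi(j)=i}z_j$, and $\phi^*$ is the diagram $p\mapsto\cO(p\circ\phi)$.

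\begin{lemma}\label{fiber}
Let $\phi\colon\Sigma'\to\Sigma$ be a simplicial map that sends a full subcomplex $M$ to a vertex $v$. Extend an arbitrary subdivision of $M$ by joins to a subdivision $\Sigma''$ of $\Sigma'$, and extend $\phi$ to $\psi\colon\Sigma''\to\Sigma$ by sending the new vertices to $v$. Then there is an equivalence $\Xi\colon D_{\Sigma'}\to D_{\Sigma''}$ with $\Xi\phi^*\cong\psi^*$.
\end{lemma}

\begin{proof}
For the stellar subdivision at $\sigma\in M$, the diagram
$p\mapsto\cO\big(p,\lfloor\frac1{|\sigma|}\sum_{i\in\sigma}p_i\rfloor\big)$
defines an equivalence by \cite[Theorem 4.6]{BO}. If $p$ is constant on $\sigma$, then the new coordinate is this constant, so the claim follows from \eqref{univ}.

In general, a subdivided simplex can be turned into the cone on its boundary by stellar subdivisions and welds at interior faces \cite[Theorems 3.6 and 4.5]{Li}. Apply this to the subdivided faces of $M$ in order of decreasing dimension. The moves extend by joins to the ambient complex, as in \cite[Lemma 4.4]{Li}. The resulting complex is also obtained from $\Sigma'$ by stellar subdivisions at the faces of $M$. The centers of all these moves are mapped to $v$, so the first case applies to each of them.
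\end{proof}

\begin{definition}
A functor $D_\Sigma\to D_{\Sigma'}$ is a \emph{near-equivalence} if its restriction to every finitely generated thick subcategory is isomorphic to the restriction of an equivalence.
\end{definition}

Near-equivalences are fully faithful and closed under composition.

\begin{lemma}\label{edge}
Let $\widetilde\Sigma$ be the stellar subdivision of $\Sigma$ at the edge $\{1,2\}$, with new vertex $0$, and let $\phi\colon\widetilde\Sigma\to\Sigma$ send $0$ to $1$. Then $\phi^*$ is a near-equivalence.
\end{lemma}

\begin{proof}
An order preserving map $\mu\colon\Z^2\to\Z$ gives a diagram $p\mapsto\cO(\mu(p_1,p_2),p)$. It satisfies \eqref{univ}. Indeed, for $I\notin\Sigma$ and $\tau\in\widetilde\Sigma$, some $i\in I$ lies outside the smallest face of $\Sigma$ that carries $\tau$, and the maps in direction $i$ are invertible on $U_\tau$. Denote the resulting functor by $F_\mu$. Then $\phi^*=F_{p_1}$. For $c\ge1$ put
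\[
\mu=\Big\lfloor\frac{2cp_1+p_2+c}{2c+1}\Big\rfloor .
\]
The natural maps $F_\mu\to F_{\max(\mu,p_1)}\leftarrow\phi^*$ are invertible on $\cO(p)$ when $|p_2-p_1|\le c$. Since $c$ is arbitrary, it suffices to show that $F_\mu$ is an equivalence. We adapt \cite[Proposition 4.4]{BO}.

The object $F_\mu\cR_\tau(q)$ is the direct image of the restriction of $F_\mu\cO(q)$ to the open set given by the subdivided simplex $\tau$. Hence $\Hom(F_\mu\cO(p),F_\mu\cR_\tau(q))$ is spanned by the monomial map if $p\le q$ on $\tau$, and is zero otherwise. Higher Ext groups can only occur if $\{1,2\}\subseteq\tau$, $q_1<p_1$, $q_2<p_2$ and $\mu(q)\ge\mu(p)$, which is impossible. So $F_\mu$ preserves $\RHom(\cO(p),\cR_\tau(q))$, and it is fully faithful by the \v Cech resolution.

Now fix $p_0$ and all $p_i$ with $i\ge3$. The solutions of $\mu(p_1,p_2)=p_0$ form a staircase with steps $(0,1)$ and $(-1,0)$, along which both coordinates take all integer values. The cones of these steps are line bundles on the divisors $z_1=0$ and $z_2=0$. These divisors are disjoint, so the first kind does not depend on $p_2$ and the second does not depend on $p_1$. Therefore the image of $F_\mu$ contains the cones of all unit steps in the $(p_1,p_2)$-plane, and thus all line bundles.
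\end{proof}

The next lemma is a categorical analog of Brown's theorem on inverse limits of near-homeomorphisms \cite{Br}.

\begin{lemma}\label{brown}
The colimit of a sequence of near-equivalences $D_0\to D_1\to\cdots$ is equivalent to $D_0$.
\end{lemma}

\begin{proof}
Enumerate the line bundles in each $D_m$. We construct equivalences $G_m\colon D_m\to D_0$, starting with the identity, and finitely generated thick subcategories $B_m\subseteq D_m$. Given $G_m$, let $B_m$ be generated by the images of $B_{m-1}$ and of the first $m$ line bundles of $D_0,\ldots,D_m$, together with the preimages under $G_m$ of the first $m$ line bundles of $D_0$. Choose an equivalence $\Xi\colon D_m\to D_{m+1}$ that agrees with the given functor on $B_m$, and put $G_{m+1}=G_m\Xi^{-1}$. The restrictions $G_m|_{B_m}$ glue to a fully faithful functor from $\colim B_m=\colim D_m$ to $D_0$. Its image contains all line bundles.
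\end{proof}

\begin{theorem}\label{mainA}
Suppose that there is a homeomorphism $|\Sigma_1|\to|\Sigma_2|$ which is PL outside a finite set. Then $D_{\Sigma_1}$ and $D_{\Sigma_2}$ are equivalent over every field.
\end{theorem}

\begin{proof}
We have one space with two PL structures that agree outside a finite set $F$. We construct triangulations $K_1,K_2,\ldots$ that are PL for the two structures alternately, in which the points of $F$ are vertices with disjoint closed stars.

Given $K_m$, subdivide successively all of its edges at the points of $F$ to get $K_m^+$. The closed star $M_v$ of $v\in F$ in $K_m^+$ is a full subcomplex. Sending its vertices to $v$ gives a simplicial map $K_m^+\to K_m$, and the pullback is a near-equivalence by Lemma \ref{edge}. The set $|M_v|$ is a subpolyhedron for the other PL structure as well, and the link of $v$ is collared in it. So the triangulation of this link extends to a triangulation of $|M_v|$ which is PL for the other structure and has $v$ as a vertex. This defines $K_{m+1}$. Let $\phi_m\colon K_{m+1}\to K_m$ send the vertices in $|M_v|$ to $v$ and fix the others.

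The triangulations $K_m^+$ and $K_{m+2}$ are PL for the same structure. They differ only inside the sets $|M_v|$, which underlie full subcomplexes of both. Pass to a common subdivision of these subcomplexes and apply Lemma \ref{fiber} on each side. We find that $(\phi_m\phi_{m+1})^*$ is the pullback to $K_m^+$ followed by an equivalence, so it is a near-equivalence. By Lemma \ref{brown}, applied to the odd and to the even terms,
\[
D_{K_1}\cong\colim D_{K_m}\cong D_{K_2}.
\]
Finally, $D_{K_i}\cong D_{\Sigma_i}$ for $i=1,2$ by \cite[Theorem 4.7]{BO}.
\end{proof}

\begin{example}
Let $X_q$ be obtained from $L(7,q)\times\Delta^4$ by coning off the boundary, where $L(7,q)$ is a three-dimensional lens space. Milnor \cite{M1} showed that $X_1$ and $X_2$ are not PL-homeomorphic, although the complements of the cone points are diffeomorphic, hence PL-homeomorphic. By Theorem \ref{mainA} their categories are equivalent.
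\end{example}

\section{Constructible sheaves and the Serre functor}\label{sec3}

From now on $\cQ_\Sigma$ is taken over a ring $\Lambda$, which is either $\kk$ or a complete discrete valuation ring with residue field $\kk$.

We recall the strong full exceptional collection of \cite[Theorems 3.6 and 3.7]{BO}; the Koszul and \v Cech computations there are valid over $\Lambda$. Its objects $E_{I,p}$ are shifts of the sheaves $\cO(-p)/(z_i,\,i\in I)$, where $I\in\Sigma$ and $p$ is supported on $I$. The module $\Hom(E_{I,p},E_{J,q})$ is free of rank one if
\[
I\cup J\in\Sigma\quad\text{and}\quad q=p+\chi_S\ \text{ with }\ I\setminus J\subseteq S\subseteq I,
\]
and is zero otherwise. It has a distinguished generator, which we call an arrow. A composition of two arrows is an arrow whenever there is an arrow between its ends. If $\cE_\Sigma$ is the full subcategory of the $E_{I,p}$, then $\cQ_\Sigma$ is the derived category of $\cE_\Sigma$-modules \cite{Ke}, and compact objects are bounded complexes of finite sums of the $E_{I,p}$.

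The following statement uses Rickard's method of lifting tilting complexes \cite{Ri}.

\begin{proposition}\label{lift}
If $D_\Sigma$ and $D_{\Sigma'}$ are equivalent as $\kk$-linear triangulated categories, then $\cQ_\Sigma$ and $\cQ_{\Sigma'}$ are equivalent as $\Lambda$-linear $\infty$-categories.
\end{proposition}

\begin{proof}
Let $\{F_a\}$ be the image of the exceptional collection, written as bounded complexes over $\cE_{\Sigma'}\otimes\kk$. The obstructions to lifting the differential of $F_a$ modulo successive powers of the maximal ideal lie in $\operatorname{Ext}^2(F_a,F_a)=0$. So $F_a$ lifts to a complex $\widetilde F_a$ over $\Lambda$. By Nakayama's lemma, $\RHom(\widetilde F_a,\widetilde F_b)$ is $\Lambda$ or $0$ according as its reduction is $\kk$ or $0$.

The lifts generate. Indeed, the reduction of a compact object $E$ is generated by finitely many $F_a$. The projection of $E$ to the orthogonal of their lifts is compact and has zero reduction, so it vanishes.

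The structure constants of the category of the $\widetilde F_a$ form a $\Lambda^*$-valued $2$-cocycle on the simplicial set $\mathsf N_\Sigma$ of chains of arrows with nonzero composition. If $\Sigma$ is one vertex, this is a line with one triangle attached along two of its sides. Denote it by $\mathsf N$, with base point $\cO$. In general
\[
\mathsf N_\Sigma=\bigcup_{\sigma\in\Sigma}\mathsf N^\sigma\times\{\cO\}^{[n]\setminus\sigma},
\]
and a based contraction of $\mathsf N$ contracts $\mathsf N_\Sigma$. So the cocycle is trivial, and the $\widetilde F_a$ form a copy of $\cE_\Sigma$.
\end{proof}

Let $\Sh(\Sigma)$ be the category of functors from the poset $\Sigma$, which includes $\emptyset$, to the derived category of $\Lambda$. Its objects are complexes of sheaves on the infinite cone over $|\Sigma|$ that are constant along the open cones, and we call them sheaves. We identify subsets of $\Sigma$ with unions of open cones. Thus subcomplexes are closed, the apex is $o=\{\emptyset\}$, and sheaves on $\Sigma^\circ=\Sigma\setminus o$ are sheaves on $|\Sigma|$. Sheaves on locally closed subsets are always extended by zero.

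The constant sheaves $\Lambda_{\bar\sigma}$ on closed cones form a strong full exceptional collection, with a morphism $\Lambda_{\bar\sigma}\to\Lambda_{\bar\tau}$ exactly when $\tau\subseteq\sigma$. Hence there is a continuous functor
\[
\cM\colon\Sh(\Sigma)\to\cQ_\Sigma,\qquad\cM\Lambda_{\bar\sigma}=\cR_\sigma .
\]
It preserves tensor products, since $\cR_\sigma\otimes\cR_\tau=\cR_{\sigma\cap\tau}$. By the \v Cech resolution, it takes the constant sheaf on a subcomplex $\Sigma_1$ to the direct image of $\cO_{U_{\Sigma_1}}$. We write $\Psi(\cL)$ for the endofunctor $-\otimes\cM\cL$ of $\cQ_\Sigma$. Let $\Theta$ be the twist by $\cO(1,\ldots,1)$, and let $s\colon\mathrm{id}\to\Theta$ be multiplication by $z_1\cdots z_n$.

\begin{lemma}\label{formal}
\begin{itemize}
\item[a)] The functor $\cM$ is fully faithful and has a left adjoint $\cN$, with
\[
\cN\cO(p)=\Lambda_{\{p\le0\}},\qquad\cN(G\otimes\cM\cK)\cong\cN G\otimes\cK .
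\]
Here $\{p\le0\}$ is the subcomplex of faces on which $p\le0$.
\item[b)] The functor $\Psi$ is fully faithful. For $m\ge0$ the complex of natural transformations $\mathrm{id}\to\Theta^m$ is $\Lambda\cdot s^m$.
\item[c)] For compact $F$, the right adjoint of $\Psi(\cK)$ takes $\Psi(\cL)F$ to $\Psi(\sHom(\cK,\cL))F$, naturally in $F$.
\end{itemize}
\end{lemma}

\begin{proof}
The monomial map $\cO(p)\to\cO$ is regular on $U_{\{p\le0\}}$, so it induces a map
\[
\RHom(\Lambda_{\{p\le0\}},\cL)\to\RHom(\cO(p),\cM\cL).
\]
Both sides are continuous in $\cL$. For $\cL=\Lambda_{\bar\tau}$ this is the identity of $\Lambda$ if $p\le0$ on $\tau$, and both sides vanish otherwise. So $\cN$ exists on line bundles, hence everywhere. The projection formula may be checked for $G=\cO(p)$ and $\cK=\Lambda_{\bar\sigma}$, where it follows from the presentation of $\cR_\sigma$ as a colimit. For $G=\cO$ it gives $\cN\cM\cong\mathrm{id}$. This proves a).

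By \eqref{univ}, the complex of natural transformations $\Psi(\cK)\to\Theta^m\Psi(\cL)$ is the limit of the complexes $\RHom(\cM\cK(p),\Theta^m\cM\cL(q))$ over the poset of intervals $p\le q$ in $\Z^n$. By a), this diagram is constant with value $\RHom(\cK,\cL)$. The poset is directed, so b) follows.

For c), both $\RHom(G\otimes\cM\cK,F\otimes\cM\cL)$ and $\RHom(G,F\otimes\cM\sHom(\cK,\cL))$ are identified with $\RHom(\cN(G\otimes F^\vee)\otimes\cK,\cL)$.
\end{proof}

For an open subset $V\subseteq\Sigma$, let $\cQ_V$ be the subcategory of objects that vanish on $U_{\Sigma\setminus V}$. It is the image of $\Psi(\Lambda_V)$. It is generated by the twists of the Koszul complexes for $I\in V$, and hence by the $E_{I,p}$ with $I\in V$, by the induction in \cite[Proposition 2.7]{BO}. Since $E_{I,p}$ lies in the subcategory of the open star of $I$, we have
\begin{equation}\label{star}
\Psi(\cL)E_{I,p}\cong E_{I,p}\otimes\cL_I\quad\text{if $\cL$ is constant on this star.}
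\end{equation}
There is the following converse.

\begin{lemma}\label{support}
Let $\cL$ have perfect stalks, and suppose that $E$ and $\Psi(\cL)E$ are compact. If $E|_{U_\sigma}\ne0$, then $\cL$ is constant on the open star of $\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma\subseteq\tau\subset\tau'=\tau\cup\{i\}$ be faces. Restrict to the line over $\kk$ with coordinate $z_i$, on which $z_j=0$ for $j\in\tau$ and $z_j=1$ for $j\notin\tau'$. The support of $E$ is closed and invariant, so it contains this line. Therefore the restriction of $E$ has a shift of a graded free $\kk[z_i]$-module as a summand, and the restriction of $\cM\cL$ is perfect. On the other hand, each of its negative graded components is the fiber of $\cL_\tau\otimes\kk\to\cL_{\tau'}\otimes\kk$, as one checks on the sheaves $\Lambda_{\bar\rho}$. So this fiber is zero, and Nakayama's lemma finishes the proof.
\end{proof}

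The Serre functor is the continuous endofunctor $\mathsf S$ of $\cQ_\Sigma$ defined by
$\RHom(F,\mathsf SE)=\RHom(E,F)^*$ for compact $E$ and $F$, where $*$ is the dual over $\Lambda$.

\begin{proposition}\label{serre}
We have $\mathsf S\cong\Theta^{-1}\Psi(\omega)$, where $\omega$ is the Verdier dualizing complex of the cone over $|\Sigma|$.
\end{proposition}

\begin{proof}
We have $\mathsf S=-\otimes\Omega$, where $\Omega$ represents $G\mapsto\RHom(\cO,G)^*$. By the \v Cech resolution, $\Omega$ is a finite colimit of the graded duals of the modules $\cR_\sigma$. Such a dual is spanned by the monomials with exponents $\le0$ on $\sigma$. The object $\cM\Lambda_{\{\sigma\}}$ is a shift of the local cohomology module spanned by the monomials with exponents $<0$ on $\sigma$. Since $\cM$ is fully faithful, we get $\Theta\Omega=\cM\omega$ for some sheaf $\omega$. By Lemma \ref{formal},
\[
\RHom(\cL,\omega)=\RHom(\Theta\cO,\cM\cL)^*=\RHom(\Lambda_o,\cL)^*=\mathrm R\Gamma_c(\cL)^*,
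\]
where the last equality holds because $\cL$ is conic. So $\omega$ is the dualizing complex.
\end{proof}

\section{Invariants of derived equivalences}\label{sec4}

In this section we fix an equivalence $\Phi\colon\cQ_\Sigma\to\cQ_{\Sigma'}$. We say that a sheaf $\cL$ \emph{corresponds} to $\cL'$ if $\Phi\Psi(\cL)\Phi^{-1}\cong\Psi(\cL')$. By Lemma \ref{formal}, corresponding sheaves have the same morphism complexes, and correspondence is compatible with cones, summands, $\otimes$ and $\sHom$. In particular, an action of a $\Lambda$-algebra on $\cL$ induces one on $\cL'$.

The \emph{regular locus} of $\Sigma$ is the largest open subset on which $\omega$ is locally constant. It contains all maximal faces. On each of its components $\omega$ is a shift of the orientation sheaf, which has rank one and trivial square. Put $\Sigma^0=\Sigma$, let $V_j$ be the regular locus of $\Sigma^j$, and put $\Sigma^{j+1}=\Sigma^j\setminus V_j$. We call the $V_j$ the strata. They depend only on the topology of the cone.

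\begin{proposition}\label{strata}
The sheaf $\Lambda_{V_j}$ corresponds to $\Lambda_{V_j'}$ for every $j$. There is an isomorphism $\Phi\Theta^2\cong\Theta^2\Phi$ compatible with $s^2$. The sheaves $\Lambda_o$ and $\Lambda_{\Sigma^\circ}$ correspond to $\Lambda_o$ and $\Lambda_{\Sigma'^\circ}$.
\end{proposition}

\begin{proof}
By Proposition \ref{serre}, Lemma \ref{support} and \eqref{star}, the category $\cQ_{V_0}$ is generated by the compact objects $E$ for which $\mathsf SE$ is compact. So $\Phi$ maps it onto $\cQ_{V_0'}$ and intertwines the associated localization functors. These are $\Psi(\Lambda_{\Sigma^1})$ and $\Psi(\Lambda_{\Sigma'^1})$, with images $\cQ_{\Sigma^1}$ and $\cQ_{\Sigma'^1}$. The first claim follows by induction.

Let $\omega_j$ be the dualizing complex for $\Sigma^j$. The Serre functors of the quotients $\cQ_{\Sigma^j}$ show that $\Phi$ intertwines $\Theta^{-1}\Psi(\omega_j)$ and $\Theta^{-1}\Psi(\omega_j')$. Consider the sheaves $\cK$ for which $\Phi\Theta^{-2}\Psi(\cK)\Phi^{-1}$ has the form $\Theta^{-2}\Psi(\cL)$. By Lemma \ref{formal} b) they form a thick subcategory. It contains $\omega_j^{\otimes2}\otimes\Lambda_{V_j}$, hence the constant sheaves on the components of the strata, hence $\Lambda_\Sigma$. Thus
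\[
\Phi\Theta^{-2}\Phi^{-1}\cong\Theta^{-2}\Psi(\cL)
\]
for some $\cL$. This functor is an equivalence, so $\cM\cL$ is compact. The stalks of $\cL$ are fibers of $\cM\cL$ at $\Lambda$-points, so they are perfect. By Lemma \ref{support} the sheaf $\cL$ is constant, and it must be a shift of $\Lambda_{\Sigma'}$. By Lemma \ref{formal} b) the shift is zero and $s^2$ is preserved up to a unit, which we absorb into the isomorphism.

Finally, $\Psi(\Lambda_o)$ is the colimit of $\mathrm{id}\to\Theta^2\to\Theta^4\to\cdots$, and $\Psi(\Lambda_{\Sigma^\circ})$ is the fiber of the map from $\mathrm{id}$ to this colimit.
\end{proof}

Next we show that infinite cyclic coverings are intrinsic. Put $B=\Lambda[u^{\pm1}]$. For an open subset $V$ and a class $\alpha\in H^1(V,\Z)$, let $\cL_\alpha$ be the rank one local system of $B$-modules on $V$ with monodromy $u^\alpha$. The first step below is the familiar equivariance of exceptional objects under a torus, compare \cite{Po}.

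\begin{proposition}\label{cover}
Let $V$ and $V'$ be open subsets such that $\Lambda_V$ corresponds to $\Lambda_{V'}$. Then for each $\alpha\in H^1(V,\Z)$ there is $\alpha'\in H^1(V',\Z)$ such that $\cL_\alpha$ corresponds to $\cL_{\alpha'}$, compatibly with the action of $B$.
\end{proposition}

\begin{proof}
Let $E\in\cQ_V$ be compact with $\RHom(E,E)=\Lambda$. We claim that $E_\alpha=\Psi(\cL_\alpha)E$ is isomorphic to $E\otimes B$. By \eqref{star}, $E_\alpha$ is a perfect complex on the stack over $B$. So $H=\RHom(E,E_\alpha)$ is a perfect $B$-complex whose formation commutes with base change.

Extend scalars from $\Lambda$ to any algebraically closed field $K$. The fiber of $H$ at $u=1$ is $K$. Hence the identity of $E$ extends to a map $E\to E_\alpha$ near $u=1$, which is invertible in a smaller neighborhood. Twists by rank one local systems compose, so the values of $u$ at which the fiber of $E_\alpha$ is isomorphic to $E$ form a subgroup of $K^*$. It is cofinite, so it is all of $K^*$. Thus every geometric fiber of $H$ is one-dimensional and lies in degree zero. Since $B$ is factorial, $H\cong B$. A generator gives a map $E\otimes B\to E_\alpha$ which is invertible on all fibers, proving the claim.

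It follows that $\Phi\Psi(\cL_\alpha)\Phi^{-1}$ takes $E_{I,p}$ to $E_{I,p}\otimes B$ for all $I\in V'$. It multiplies each arrow $f$ by an element $c(f)\in B$. This is a unit, because the $B$-linear extension of the functor is invertible on $\cQ_{V'}\otimes B$. The function $c$ is multiplicative on nonzero compositions. It determines the functor, since the collection is strong.

For fixed $I$, the chains of arrows between the $E_{I,p}$ with nonzero composition triangulate $\R^I$. So after rescaling we may assume that $c=1$ on these arrows. For $I\subseteq J$ and $i\in I$, the arrow $E_{I,p}\to E_{J,p+\chi_{\{i\}}}$ factors through both $E_{J,p}$ and $E_{I,p+\chi_{\{i\}}}$. Hence $d(I,J)=c(E_{I,p}\to E_{J,p})$ is independent of $p$, and $d$ is the cocycle of a rank one $B$-local system $\cL'$ on $V'$. For a general arrow $f\colon E_{I,p}\to E_{J,q}$, its composition with $E_{J,q}\to E_{I\cup J,q}$ is nonzero and factors through $E_{I\cup J,p}$. Therefore
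\[
c(f)=d(I,I\cup J)\,d(J,I\cup J)^{-1}.
\]
In the trivializations \eqref{star}, the functor $\Psi(\cL')$ has multipliers $1$ and $d(I,J)$ on the two special kinds of arrows, so it has the same function $c$. Thus $\cL_\alpha$ corresponds to $\cL'$. At $u=1$ we get the constant sheaf, so the monodromy of $\cL'$ lies in $u^{\Z}\subseteq B^*=\Lambda^*\times u^\Z$.
\end{proof}

We now define the obstruction. Let $A$ be a $\Lambda$-algebra and put $\widetilde K_0(A)=K_0(A)/\Z[A]$. Call a complex of $A$-modules \emph{finite} if it is perfect and has class zero in $\widetilde K_0(A)$. Call a sheaf $\cA$ of $A$-modules finite if its stalks are finite. Equivalently, $\RHom(\cK,\cA)$ is finite for every compact sheaf $\cK$. By Lemma \ref{formal} a), this is also equivalent to the finiteness of $\RHom(E,\Psi(\cA)F)$ for all compact $E$ and $F$. So finiteness is preserved by correspondence.

A \emph{lattice} in a $B$-module $G$ in $\Sh(\Sigma)$ or $\cQ_\Sigma$ is a compact $\Lambda[u]$-module $G_+$ with an isomorphism $G_+[u^{-1}]\cong G$. Lattices are preserved by continuous functors that preserve compact objects. Two lattices in a sheaf are related by a map whose cone is $u$-power torsion, hence has stalks perfect over $\Lambda$. So the following does not depend on the lattice.

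\begin{definition}
Let $\cA$ be finite, let $\beta\in H^1(|\Sigma|,\Z)$, and let $\cL_+$ be a lattice in the local system $\cL_\beta$ on $\Sigma^\circ$. If the complex $\RHom(\cL_+,\cA)$ of $\Lambda$-linear maps is perfect over $A$, we denote its class by $w(\cA,\beta)\in\widetilde K_0(A)$.
\end{definition}

Here is the geometric meaning. Let $\bar X\to X=|\Sigma|$ be the covering given by $\beta$. Lift each vertex, and let $\bar X_+$ be the full subcomplex spanned by the translates of these lifts by $u^m$, $m\ge0$. The direct image with proper supports of the constant sheaf on the open star of $\bar X_+$ is a lattice. Therefore
\begin{equation}\label{half}
w(\cA,\beta)=[\mathrm R\Gamma(\bar X_+,\cA)].
\end{equation}
Since $\cA$ is finite, one may replace $\bar X_+$ by any closed subpolyhedron that agrees with it outside a compact set.

\begin{theorem}\label{invariant}
Suppose that a finite sheaf $\cA$ corresponds to $\cA'$, and that $\cL_\beta$ corresponds $B$-linearly to $\cL_{\beta'}$. If $w(\cA,\beta)$ is defined, then so is $w(\cA',\beta')$, and they are equal.
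\end{theorem}

\begin{proof}
For an even $m>0$ let $F$ be the cone of $s^{2m}\colon\Theta^{-m}\cO\to\Theta^m\cO$, and let $F'$ be the same object for $\Sigma'$. We have $\cN F=\Cone(\Lambda_\Sigma\to\Lambda_o)=\Lambda_{\Sigma^\circ}[1]$. Since $F$ lies in $\cQ_{\Sigma^\circ}$, the object $G=\Psi(\cL_\beta)F$ is a bounded complex of sums of the $E_{I,p}\otimes B$. Clearing denominators, we find a lattice $G_+$ in it. Then $\cN G_+$ is a lattice in $\cL_\beta[1]$.

Put $E=\Phi\cO$. We have $A$-linear isomorphisms
\[
\RHom(\cN G_+,\cA)\cong\RHom(\Phi G_+,E\otimes\cM\cA')\cong\RHom(\cN(E^\vee\otimes\Phi G_+),\cA').
\]
By Proposition \ref{strata}, $\Phi F\cong E\otimes F'$. So $\cN(E^\vee\otimes\Phi G_+)$ is a lattice in $\cN(P\otimes F')\otimes\cL_{\beta'}$, where $P=E^\vee\otimes E$. It remains to show that $\cN(P\otimes F')\cong\Lambda_{\Sigma'^\circ}[1]$ for large $m$.

Choose $m$ so that $P$ is generated by the $\cO(p)$ with all $|p_i|<m$. Then $\cN\Theta^{-m}P$ is constant and $\cN\Theta^mP$ is supported at the apex. By the projection formula for $\Lambda_o$, both stalks at the apex are the restriction of $P$ to the open orbit, and $s^{2m}$ identifies them. By Proposition \ref{strata}, $\Phi$ induces an equivalence of the categories of the open orbits, which are derived categories of $\Lambda$. So $E$ restricts there to a shift of $\Lambda$, and $P$ restricts to $\Lambda$. The claim follows.
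\end{proof}

\section{Homeomorphic polyhedra with different categories}\label{sec5}

Let $\pi$ be an infinite virtually cyclic group and let $P$ be a finitely generated projective $\Z\pi$-module. Multiplication by $u$ on $P[u^{\pm1}]$ defines an element $\xi$ of the Whitehead group $\operatorname{Wh}(\pi\times\Z)$. Fix a normal infinite cyclic subgroup $C\subset\pi$ of finite index $r\ge3$ and a closed connected orientable PL $4$-manifold $N$ with fundamental group $\pi$. Put $L=N\times[0,1]$ and $Q=S^1\times N\times[0,1]$.

By a \emph{block} we mean a PL $h$-cobordism on $Q$ relative to the boundary. This is a compact $7$-manifold $W$ with
\[
\partial W=Q\cup(\partial Q\times[0,1])\cup Q'
\]
that deformation retracts to $Q$ and to $Q'$. Let $\tor(W)$ be the Whitehead torsion of the pair $(W,Q')$. By the $s$-cobordism theorem and the duality formula \cite{M2,RS}, every element of $\operatorname{Wh}(\pi\times\Z)$ is the torsion of a block, which is unique up to a PL-homeomorphism fixing $Q\cup(\partial Q\times[0,1])$.

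The set $\partial Q\times[0,1]$ consists of two copies of $S^1\times L$, the left and right sides of $W$. Gluing the right side of $W_1$ to the left side of $W_2$ gives a block $W_1W_2$, and torsions add. We write $W_0$ for the product block.

For a polyhedron $Z$ with a homomorphism $\pi_1(Z)\to\pi$, let $\widetilde Z\to Z$ be the covering with group $\pi/C$ and let $\Cyl(Z)$ be its mapping cylinder. Define the compact $8$-dimensional polyhedron
\[
X(W)=\Cyl(W)\cup\big(S^1\times\Cone(\Cyl(L))\big),
\]
glued over the right side of $W$. Let $Y$ be the circle of cone points. Then $X(W)\setminus Y=\Cyl(Z(W))$, where $Z(W)=WW_0W_0\cdots$. Note that $X(W_0)$ is the product of $S^1$ and a cone.

The next lemma combines the infinite repetition trick of Mazur and Stallings with a transfer argument, compare \cite{AH,SW}.

\begin{lemma}\label{homeo}
If $\tor(W)=\xi$, then there is a homeomorphism $X(W)\to X(W_0)$ which is PL outside $Y$.
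\end{lemma}

\begin{proof}
The pullback $W^{(m)}$ of a block along the $3^m$-fold covering of $S^1$ is again a block, and its torsion is the transfer of $\tor(W)$. Over $\Z\pi[u^{\pm3}]$, multiplication by $u$ on $P[u^{\pm1}]$ is the product of $\operatorname{diag}(u^3,1,1)$ and a cyclic permutation of three equal summands. The latter is a commutator, so $\tor(W^{(1)})=\xi$.

Let $W_-$ have torsion $-\xi$. Choose isomorphisms of blocks
$f\colon WW_-\to W_0W_0$ and $g\colon W_-W^{(1)}\to W_0W_0$, and consider
\[
J=W\,W_-\,W^{(1)}\,W_-^{(1)}\,W^{(2)}\,W_-^{(2)}\cdots .
\]
The lifts of $f$ identify $J$ with $Z(W_0)$, and the lifts of $g$ identify it with $Z(W)$. The resulting PL-homeomorphism respects the fundamental groups, so it extends to the mapping cylinders.

The two identifications give two projections of $J\setminus W$ to $S^1$. On $W_-W^{(1)}$ they agree along the base $Q$, which is a deformation retract. So their difference lifts to a bounded real function that vanishes on $Q$. On $W_-^{(m)}W^{(m+1)}$ the difference is $3^{-m}$ times the pullback of this function. It therefore tends to zero at infinity, and the homeomorphism extends by the identity on $Y$.
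\end{proof}

\begin{proposition}\label{different}
Let $\tor(W)=\xi$, and let $\Sigma$ and $\Sigma'$ triangulate $X(W)$ and $X(W_0)$. If $P\otimes\Lambda$ is not stably free over $A=\Lambda\pi$, then $\cQ_\Sigma$ and $\cQ_{\Sigma'}$ are not equivalent.
\end{proposition}

\begin{proof}
Let $Z=Z(W)$ and let $U$ be its interior. The set $V=\widetilde U\times(0,1)$ is a dense open manifold in $X=X(W)$. Its complement is the closure of the union of $U$, where the local homology has rank $r-1\ge2$, and of the free boundary of the cylinder, where it vanishes. So $V$ gives the stratum $V_0$. The manifold $U$ is open in $X\setminus V$. Its frontier is the closure of $\partial Z$, along which $r+1$ sheets of $X\setminus V$ meet. So $U$ gives a connected component of $V_1$.

Let $\alpha$ be the projection $\pi_1(V)=C\times\Z\to C\cong\Z$, and put
\[
\cA=\Lambda_U\otimes\sHom(\Lambda_V,\cL_\alpha).
\]
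This is the direct image of $\cL_\alpha$ under $\widetilde U\to U$, that is, the local system on $U$ given by the regular representation of $\pi$. Deck transformations make it a finite sheaf of $A$-modules. Let $\beta$ be the class dual to the circle factor.

We compute $w(\cA,\beta)$ by \eqref{half}, which is additive in $\cA$. A finite sheaf on a product $S^1\times K$ that is locally constant along the circles contributes zero, because its cohomology on $[0,\infty)\times K$ is its cohomology on $K$. So we may discard the part of $\cA$ on $S^1\times\Cone(L)$ and extend the local system over $\partial W\setminus Q'$. This gives
\[
w(\cA,\beta)=[\Hom_{\Z\pi}(C_+,A)],
\]
where $C_+$ is the relative chain complex of the $\pi$-covering of $(\bar W_+,\bar Q'_+)$. It is a finite based complex over $\Z\pi[u]$, and $C_+[u^{-1}]$ is acyclic with torsion $\xi$. Such a complex is perfect over $\Z\pi$, and its class is, up to sign, the image of the torsion under the Bass--Heller--Swan map $\operatorname{Wh}(\pi\times\Z)\to\widetilde K_0(\Z\pi)$, see \cite[Chapter XII]{Ba} and \cite{Ra}. This map takes $\xi$ to $[P]$. Hence $\pm w(\cA,\beta)$ is the class of the dual of $P\otimes\Lambda$, which is nonzero.

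Suppose that there is an equivalence $\cQ_\Sigma\to\cQ_{\Sigma'}$. By Propositions \ref{strata} and \ref{cover}, $\cL_\beta$ corresponds to some $\cL_{\beta'}$, and $\cA$ corresponds to
\[
\cA'=\Lambda_{U'}\otimes\sHom(\Lambda_{V_0'},\cL_{\alpha'}),
\]
where $U'$ is a union of components of $V_1'$. Now $X(W_0)=S^1\times K$ with $K$ contractible, and the strata are invariant under rotations. So $\cA'$ is locally constant along the circles. We have $\beta'\ne0$, since $\Hom(\Lambda_{\Sigma^\circ},\cL_\beta)=0$. Therefore the covering given by $\beta'$ is a finite union of copies of $\R\times K$, and $w(\cA',\beta')=0$. This contradicts Theorem \ref{invariant}.
\end{proof}

It remains to find suitable projective modules. If $\kk$ has characteristic $p$, we take for $\Lambda$ a Cohen ring, that is, a complete discrete valuation ring with uniformizer $p$ and residue field $\kk$. If $\kk$ is formally real, we take $\Lambda=\kk$.

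\begin{lemma}\label{modules}
In both cases there are an infinite virtually cyclic group $\pi$ and a finitely generated projective $\Z\pi$-module $P$ such that $P\otimes\Lambda$ is not stably free.
\end{lemma}

\begin{proof}
In characteristic $p$ we use Schanuel's construction of invertible modules. Let $\pi=H\times\langle t\rangle$ with $H$ cyclic of order $p^2$, and put $a=\frac1p\sum_{h\in H}h$. Then $a^2=pa$ and $a^3=p^2a$ lie in $\Z H$. The $\Z\pi$-submodules $P_\pm=(a^2,1\pm at)$ of $\Q\pi$ satisfy $P_+P_-=\Z\pi$, because
\[
1=(1-a^2t^2)(1+a^2t^2)+a^4t^4 .
\]
So $P=P_+$ is invertible. If $P\otimes\Lambda$ were stably free, then by taking determinants it would have a single generator $g$.

The ring $R=\Lambda H$ is local and $a^2$ lies in its maximal ideal. So the finite extension $R'=R[a]\subset\Lambda[1/p]H$ is local and reduced. Since $P$ generates the unit ideal of $R'[t^{\pm1}]$, the element $g$ is a unit there, and hence $g=ct^m$ with $c\in R'^*$. From $1+at\in cR[t^{\pm1}]$ we get $c^{-1}\in R$ and $a\in cR$. An element of $R$ that is invertible in $R'$ is invertible in $R$. So $a\in R$, which is false.

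In the formally real case we use Lehner's example \cite{Le}, and check that it survives over the real closure $\kk'$ of $\kk$. Let
\[
G=\langle x,y\mid x^{16}=y^2=1,\ yxy=x^7\rangle,\qquad H=\langle x^2,xy\rangle,\qquad\pi=G*_HG .
\]
Here $H$ is a generalized quaternion group of index two, so $\pi$ is virtually cyclic. Let $\rho$ be a faithful two-dimensional character of $G$. It has four Galois conjugates, and its Schur index is one because $y$ has a simple eigenvalue $1$. So the sum of the conjugates is the character of a $\Q G$-module $S$. The restriction $\rho|_H$ is irreducible, and the corresponding simple factor of $\Q H$ is the Hamilton quaternion algebra over $\Q(\sqrt2)$. This algebra splits over $\Q_2(\sqrt2)$, so $S\otimes\Q_2$ is induced from $H$.

A $\Z[\frac12]G$-lattice in $S$ is projective. Let $\delta\in K_0(\Z[\frac12]\pi)$ be the difference of its inductions from the two copies of $G$. Then $\delta$ vanishes in $K_0(\Q_2\pi)$. By the exact localization--completion sequence \cite[Chapter V]{We}
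\[
K_0(\Z\pi)\to K_0(\Z[\tfrac12]\pi)\oplus K_0(\Z_2\pi)\to K_0(\Q_2\pi),
\]
it lifts to $K_0(\Z\pi)$. Let $P$ represent this lift modulo free modules.

Since $\kk'H$ is semisimple, $K_0(\kk'\pi)$ is the pushout of two copies of $K_0(\kk'G)$ along $K_0(\kk'H)$, see \cite{Wa}. The character $\rho|_H$ is quaternionic, so it has even multiplicity in every $\kk'H$-module. Therefore the multiplicity of $\rho$ in the first copy defines a homomorphism $K_0(\kk'\pi)\to\Z/2$. It vanishes on free modules and equals $1$ on $\delta$.
\end{proof}

\begin{theorem}\label{mainB}
Let $\kk$ be a field of positive characteristic or a formally real field. There exist $8$-dimensional simplicial complexes $\Sigma_1$, $\Sigma_2$ and a homeomorphism $|\Sigma_1|\to|\Sigma_2|$, which is PL outside a circle, such that $D_{\Sigma_1}$ and $D_{\Sigma_2}$ are not equivalent as $\kk$-linear triangulated categories.
\end{theorem}

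\begin{proof}
Take $\pi$ and $P$ from Lemma \ref{modules}, and triangulate $X(W)$ and $X(W_0)$, where $\tor(W)=\xi$. Lemma \ref{homeo} gives the homeomorphism. By Proposition \ref{lift}, an equivalence over $\kk$ would give one over $\Lambda$, which is impossible by Proposition \ref{different}.
\end{proof}

\section{Further remarks and questions}\label{sec6}

The results of Section \ref{sec4} hold over every field. For example, Proposition \ref{strata} with $\Lambda=\kk$ shows that $D_\Sigma$ determines the categories of the iterated singular loci $\Sigma^j$. It also determines the graded algebra $H^*(|\Sigma|,\kk)$, which is the Ext algebra of $\Lambda_{\Sigma^\circ}$.

Both modules of Lemma \ref{modules} become stably free over $\mathbb C$, so our obstruction does not separate these examples there. Our arguments also do not apply to the double suspensions of homology spheres mentioned in \cite{BO}, because the dualizing complex does not see their singular circles. Two problems therefore remain.

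\begin{question}
Is $D_\Sigma$ a topological invariant of $|\Sigma|$ when $\kk=\mathbb C$?
\end{question}

\begin{question}
Does the double suspension of a homology sphere have the same category as the standard sphere?
\end{question}

\end{document}
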